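\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Crt}{\mathrm{Crt}_{N}}
\newcommand{\Prs}{\mathrm{Crt}^{(2)}_{N}}

\begin{document}

\title[Concentration of the complexity: a short proof]{A short proof of the concentration of the complexity of spherical pure $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subag and Zeitouni showed that for $p\geq32$ and $u>-2\sqrt{(p-1)/p}$, the number of critical points of the spherical pure $p$-spin Hamiltonian with energy below $Nu$, divided by its mean, tends to $1$ in $L^2$. We give a short proof, which also works for every $p\geq3$. At small overlaps, Gaussian hypercontractivity decouples the two determinants in the Kac-Rice formula. At all other overlaps the Cauchy-Schwarz inequality is enough.
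\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $p\geq3$ and independent standard Gaussian variables $J_{i_1,\dots,i_p}$. The spherical pure $p$-spin model of Crisanti and Sommers \cite{CS} assigns to a point $\bs$ on the sphere of radius $\sqrt N$ in $\R^N$ the energy
\[
H_N(\bs)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p=1}^N J_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}.
\]
Given a Borel set $B\subset\R$, we write $\Crt(B)$ for the number of critical points of $H_N$ on this sphere with $H_N(\bs)/N\in B$. Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC} computed the growth rate
\[
\Theta_p(u)=\lim_{N\to\infty}\frac1N\log\E\,\Crt((-\infty,u)).
\]
It is a continuous function with a single zero $-E_0$, the normalized ground-state energy. Its form changes at the threshold $-E_\infty>-E_0$, where
\[
E_\infty=2\sqrt{\frac{p-1}{p}}.
\]
Above the threshold, zero lies in the bulk of the spectrum of the Hessian. Subag \cite{Sub} proved that $\Crt((-\infty,u))$ concentrates around its mean when $-E_0<u<-E_\infty$. This note concerns the energies above the threshold.

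\begin{thm}\label{thm:main}
Let $p\geq3$ and $u\in(-E_\infty,\infty)$. Then
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac{\E\{\Crt((-\infty,u))^2\}}{(\E\,\Crt((-\infty,u)))^2}=1.
\end{equation}
In particular, $\Crt((-\infty,u))/\E\,\Crt((-\infty,u))$ tends to $1$ in $L^2$ and in probability.
\end{thm}

For $p\geq32$ this is the main theorem of Subag and Zeitouni \cite{SZ}, who expected it to hold for all $p\geq3$. To our knowledge their range of $p$ has not been improved since; see the survey \cite{Survey}. Their proof sorts pairs of critical points into three ranges of the overlap. For large overlaps it extends the analysis at exponential scale in \cite{Sub}, which uses large deviations of the spectral measure and, at one point, numerical computation. For intermediate overlaps it uses the Cauchy-Schwarz inequality. For small overlaps it compares the two Hessians with independent matrices, eigenvalue by eigenvalue. This last step needs an overcrowding estimate, a perturbation inequality for determinants and asymptotics of their fourth moments, and it is the source of the condition $p\geq32$.

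Two observations replace these arguments. First, hypercontractivity shows that a weak correlation $t$ between two Gaussian matrices increases the expected product of their absolute determinants by a factor of at most $L^{4t}$, where $L$ bounds the ratio of the $L^2$ and $L^1$ norms of each determinant. In our case $L$ is polynomial in $N$. It is therefore enough that $t\log N\to0$, and small eigenvalues never have to be examined. Second, the Cauchy-Schwarz inequality handles all the remaining overlaps at once. The resulting exponent is controlled by an inequality that is affine in one variable, and so needs checking only at two endpoints.

The proof of Theorem \ref{thm:main} uses no result from \cite{Sub} or \cite{SZ}. Its outside inputs are the Kac-Rice formula, Nelson's inequality, and classical facts on the one-point eigenvalue density of the GOE. Together with the result of \cite{Sub} below the threshold, the theorem identifies the typical complexity at every energy.

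\begin{cor}\label{cor:main}
If $p\geq3$ and $u>-E_0$, then $\frac1N\log\Crt((-\infty,u))\to\Theta_p(u)$ in probability.
\end{cor}

We close the introduction with the sources of the ingredients and some related work. The link between the mean number of critical points and the GOE density is due to Fyodorov \cite{Fyo} and, for this model, to \cite{ABC}. The two-point formula and the block structure of the conditional Hessians come from \cite{Sub}. We rederive the part we need by expanding the Hamiltonian around a great circle, in analogy with the expansion around a point in \cite{Gibbs}. From \cite{SZ} we take the rotation of the last row of the Hessian, the diagonalization of the conditional covariance of the energies, and the idea of exploiting a polynomial bound on $L$. The generating function in Lemma \ref{lem:GOE} is a special case of a formula of K\"osters \cite{Kos}. Combining hypercontractivity with interpolation of norms is a familiar device in the study of noise stability \cite{OD}, though we have not seen it applied to Kac-Rice determinants.

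Second moments at exponential scale were also studied by Auffinger and Gold \cite{AG} for saddles of fixed index, and by Ben Arous, Subag and Zeitouni \cite{BSZ} for mixed models close to a pure one. Kivimae \cite{Kiv} extended the approach of \cite{Sub,SZ} to the equilibria of a non-gradient version of the model, and proved the analogue of \eqref{eq:main} there for $p>9$.

\section{Proofs}

We work on the unit sphere with the field $f(\bx)=N^{-1/2}H_N(\sqrt N\bx)$, whose covariance is the $p$-th power of the overlap $\bx\cdot\bx'$. For Borel sets $A\subset\R^2$ and $I_R\subset(-1,1)$, let
\[
\Prs(A,I_R)=\#\big\{(\bx,\bx'):\ \nabla f(\bx)=\nabla f(\bx')=0,\ (f(\bx),f(\bx'))\in\sqrt NA,\ \bx\cdot\bx'\in I_R\big\},
\]
where $\nabla$ is the spherical gradient. Section \ref{sec:KR} expresses the mean of this count through determinants, whose moments are estimated in Section \ref{sec:det}. Sections \ref{sec:large} and \ref{sec:small} treat the two ranges of the overlap. The theorem and its corollary are deduced in Sections \ref{sec:pfthm} and \ref{sec:pfcor}.

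Throughout, $N$ is large. The constants $c,C>0$ may change from line to line, and depend only on $p$ and on the energy levels that have been fixed. We denote the standard Gaussian density by $\varphi$ and set
\[
\kappa=\frac{p}{p-1}=\frac{4}{E_\infty^2},\qquad \gamma=1-\frac\kappa2=\frac{p-2}{2(p-1)}.
\]
Our GOE matrices have variance $1$ off the diagonal and $2$ on it. With $\bX_k$ the upper-left $k\times k$ block of an infinite such matrix, put
\[
P_k(a)=\det(\bX_k-aI),\qquad P_0(a)=1,\qquad D_k(a)=\E|P_k(a)|.
\]

\subsection{Kac-Rice formulas}\label{sec:KR}

By isotropy, any two points may be placed on the great circle $\bx(\theta)=(0,\dots,0,\cos\theta,\sin\theta)$. Along this circle, in the frame $(e_1,\dots,e_{N-2},\frac{d}{d\theta}\bx)$, the field and its spherical derivatives take the form
\begin{equation}\label{eq:jet}
f=h,\qquad \nabla f=(\sqrt p\,g,\ h'),\qquad
\frac{\nabla^2f}{\sqrt{p(p-1)}}=\bM:=\begin{pmatrix}\bG-aI&z\\ z^T&q\end{pmatrix},
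\end{equation}
where
\[
a=\sqrt\kappa\,h,\qquad z=\frac{g'}{\sqrt{p-1}},\qquad q=\frac{h''}{\sqrt{p(p-1)}}.
\]
Here $h$, $g$ and $\bG$ are independent, centered, stationary Gaussian processes in $\theta$:
\begin{itemize}
\item $h$ is scalar, with covariance function $\cos^p\theta$;
\item $g$ has $N-2$ independent coordinates, each with covariance function $\cos^{p-1}\theta$;
\item $\bG(\theta)$ is a GOE matrix of size $N-2$, whose entries are, up to symmetry, independent processes with correlation function $\cos^{p-2}\theta$.
\end{itemize}
This description follows from the binomial theorem; see Appendix \ref{app}.

Fix $\theta\in(0,\pi)$. The subscripts $1$ and $2$ will indicate values at the angles $0$ and $\theta$, and $U=(U_1,U_2)=(h(0),h(\theta))$. Let $\P_\theta$ be the law obtained by conditioning both gradients to vanish, that is, conditioning $g$ and $h'$ to vanish at both angles. Under $\P_\theta$ the three processes are still independent and centered Gaussian, the coordinates of $g$ are still i.i.d., and the law of $\bG$ is unchanged. We write $\Sigma$ for the covariance matrix of $U$ under $\P_\theta$, and $\eta$ for the unconditional correlation of $h'(0)$ and $h'(\theta)$. Finally, set
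\begin{equation}\label{eq:notation}
r=\cos\theta,\quad t=|r|^{p-2},\quad S=\frac{1-r^{2p-2}}{1-r^2}=\sum_{k=0}^{p-2}r^{2k},\quad
\delta=\frac{t(S-1)}{(1+t)(S+(p-1)t)}.
\end{equation}
The next lemma contains everything else we need about $\P_\theta$. It concerns scalar processes that do not depend on $N$, and is proved in Appendix \ref{app}.

\begin{lem}\label{lem:cond}
For $\theta\in(0,\pi)$ and $i=1,2$, with variances and covariances taken under $\P_\theta$:
\begin{enumerate}
\item[(a)] $1-\eta^2\geq c\sin^2\theta$.
\item[(b)] $\Sigma$ is invertible, and its largest eigenvalue is $1/(1-\delta)$.
\item[(c)] The variable $q_i$ and the coordinates of $z_i$ have variance at most $C\sin^2\theta$.
\item[(d)] As $r\to0$, we have $\eta\to0$, $\Sigma\to I$ and $\mathrm{Cov}(q_i+a_i,U)\to0$, and the variance of each coordinate of $z_i$ tends to $1$.
\end{enumerate}
\end{lem}

Let $\omega_N=2\pi^{N/2}/\Gamma(N/2)$ be the area of the unit sphere in $\R^N$, and let $K_N=\omega_N\big(\frac{p-1}{2\pi}\big)^{(N-1)/2}$.

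\begin{lem}\label{lem:KR}
For Borel sets $B\subset\R$, $A\subset\R^2$ and $I_R\subset(-1,1)$,
\begin{align}
\E\,\Crt(B)&=K_N\int_{\sqrt NB}D_{N-1}(\sqrt\kappa\,w)\,\varphi(w)\,dw,\label{eq:KR1}\\
\E\,\Prs(A,I_R)&=K_N^2\,\frac{\omega_{N-1}}{\omega_N}\int_0^\pi\mathbf 1_{\{r\in I_R\}}\frac{S^{-(N-2)/2}}{\sqrt{1-\eta^2}}\,
\E_\theta\big\{|\det\bM_1\det\bM_2|;\ U\in\sqrt NA\big\}\,d\theta.\label{eq:KR2}
\end{align}
\end{lem}

\begin{proof}
Let $V$ be a smooth Gaussian vector field on a Riemannian manifold, such that $V(x)$ has a density $p_x$ for every $x$. Let $W$ be a continuous $\R^d$-valued field, jointly Gaussian with $V$. The Kac-Rice formula \cite[Theorems 6.2, 6.4 and Proposition 6.5]{AW}, applied in charts, gives
\[
\E\sum_{x:V(x)=0}\psi(x,W(x))=\int p_x(0)\,\E\big\{|\det\nabla V(x)|\,\psi(x,W(x))\,\big|\,V(x)=0\big\}\,dx
\]
for continuous $\psi\geq0$ of compact support, and hence for all Borel $\psi\geq0$.

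For \eqref{eq:KR1} take $V=\nabla f$, so that $p_x(0)=(2\pi p)^{-(N-1)/2}$. At a single angle, stationarity makes $(g,h')$ independent of $(h,h'',g',\bG)$, and $z$ is a standard Gaussian vector. Since $\E\{hh''\}=-p$ and $\E\{(h'')^2\}=3p^2-2p$, the variable $q+a=(h''+ph)/\sqrt{p(p-1)}$ has variance $2$ and is independent of $h$. Thus $\bM+aI$ is a GOE matrix independent of $(f,\nabla f)$, which gives \eqref{eq:KR1}.

For \eqref{eq:KR2} take $V=(\nabla f(\bx),\nabla f(\bx'))$ on the set $\{\bx'\neq\pm\bx\}$. The pairs at angle $\theta$ have volume element $\omega_N\omega_{N-1}\sin^{N-2}\theta\,d\theta$. By \eqref{eq:jet}, at such a pair the density of $V$ at zero is
\[
(2\pi p)^{-(N-1)}(1-\eta^2)^{-1/2}(1-r^{2p-2})^{-(N-2)/2}.\qedhere
\]
\end{proof}

\subsection{Moments of determinants}\label{sec:det}

Fix $a,q\in\R$ and $z\in\R^k$. An orthogonal change of basis turns $z$ into $|z|e_k$ and preserves both the law of $\bX_k$ and the value of $P_k=P_k(a)$. Expanding along the last row then gives
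\begin{equation}\label{eq:border}
\left(\det\begin{pmatrix}\bX_k-aI&z\\ z^T&q\end{pmatrix},\ P_k\right)\overset{d}{=}\big(qP_k-|z|^2P_{k-1},\ P_k\big).
\end{equation}

\begin{lem}\label{lem:GOE}
For all $k\geq1$ and $a\in\R$,
\begin{equation}\label{eq:L2}
\E\{P_k(a)^2\}\leq e\,(k+1)^{5/2}\,k!\,e^{a^2/2}.
\end{equation}
For fixed $b\in(0,2)$, large $k$ and $|a|\leq b\sqrt k$, up to constant factors depending only on $b$,
\begin{equation}\label{eq:L1}
D_k(a)\asymp k^{1/4}\sqrt{k!}\,e^{a^2/4}.
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha_k=\E\{P_k^2\}/k!$ and $\beta_k=\E\{P_{k+1}P_k\}/k!$, with $\alpha_{-1}=\beta_{-1}=0$. The last row of $\bX_{k+1}-aI$ has $q\sim N(-a,2)$ and $|z|^2\sim\chi^2_k$, independent of each other and of $\bX_k$. So \eqref{eq:border} yields
\[
\beta_k=-a\alpha_k-\beta_{k-1},\qquad (k+1)\alpha_{k+1}=(a^2+2)\alpha_k+2a\beta_{k-1}+(k+2)\alpha_{k-1}.
\]
For the formal series $F(x)=\sum\alpha_kx^k$, the first relation says that $\sum\beta_kx^k=-aF/(1+x)$. The second then reads $(1-x^2)F'=\big(2+3x+a^2\frac{1-x}{1+x}\big)F$. As $F(0)=1$,
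\[
F(x)=(1-x)^{-5/2}(1+x)^{-1/2}\exp\Big(\frac{a^2x}{1+x}\Big),\qquad|x|<1.
\]
The coefficients are nonnegative, so $\alpha_k\leq x^{-k}F(x)$ for $0<x<1$. The choice $x=k/(k+1)$ gives \eqref{eq:L2}.

Let $\mu_k$ be the probability density of a uniformly chosen eigenvalue of $\bX_k$. Integrating out all but one variable in the joint density of the eigenvalues gives the well-known identity \cite{Fyo,ABC}
\[
D_k(a)=2^{k/2+2}\,\Gamma\big(\tfrac{k+3}{2}\big)\,e^{a^2/4}\mu_{k+1}(a).
\]
It is classical that $\sqrt k\,\mu_k(\sqrt k\,x)\to\frac1{2\pi}\sqrt{4-x^2}$ uniformly on compact subsets of $(-2,2)$; see \cite{FFG}, or the statement in \cite[Theorem 2.14]{LS}. By Stirling's formula $2^{k/2}\Gamma(\frac{k+3}2)\asymp k^{3/4}\sqrt{k!}$, and \eqref{eq:L1} follows.
\end{proof}

Under $\P_\theta$, the vector $\xi=\Sigma^{-1/2}U$ is standard Gaussian in $\R^2$.

\begin{cor}\label{cor:L2}
For all $\theta\in(0,\pi)$ and $i=1,2$,
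\[
\E_\theta\{(\det\bM_i)^2\mid U\}\leq N^C N!\,\sin^2\theta\,(1+|\xi|^2)\,e^{a_i^2/2}.
\]
\end{cor}

\begin{proof}
By \eqref{eq:border} and \eqref{eq:L2}, the average of $(\det\bM_i)^2$ over $\bG_i$ is at most $N^CN!\,(q_i^2+|z_i|^4)e^{a_i^2/2}$. Regression of $q_i$ on $\xi$ gives $\E_\theta\{q_i^2\mid U\}\leq(1+|\xi|^2)\,\E_\theta\{q_i^2\}$, and $z_i$ is independent of $U$. It remains to apply Lemma \ref{lem:cond}(c).
\end{proof}

\subsection{Large overlaps and energies}\label{sec:large}

One estimate covers all the pairs that we wish to discard. For $y\geq0$, let $A_y=\{(u_1,u_2):u_1^2+u_2^2\geq2y^2\}$.

\begin{lem}\label{lem:large}
Fix $y\in[0,E_\infty)$. Uniformly in $\rho\in[0,1)$,
\[
\E\,\Prs\big(A_y,\{\rho\leq|r|<1\}\big)\leq N^CK_N^2\,N!\,e^{-N\gamma y^2-cN\rho^2}.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:key}
E_\infty^2\,\delta\leq\frac{S-1}{S+1}\leq\frac12\log S.
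\end{equation}
The second inequality is $\tanh x\leq x$ at $x=\frac12\log S\geq0$. With $m=p-1$, the first follows from
\[
(m+1)(1+t)(S+mt)-4mt(S+1)\geq0.
\]
For fixed $t\in[0,1]$ the left-hand side is affine in $S$. It equals $2m(m-1)t(1-t)\geq0$ at $S=mt$, and $m(m+1)(1-t)^2\geq0$ at $S=m$. The actual value of $S$ lies in $[mt,m]$, being a sum of $m$ numbers in $[0,1]$ with geometric mean $t$. This proves \eqref{eq:key}. In particular, $\delta\leq E_\infty^{-2}\frac{p-2}{p}=\gamma/2$.

Under $\P_\theta$, the variable $Y=|\xi|^2/(2-2\delta)$ is exponential with rate $1-\delta$. We have $|\xi|^2\leq2Y$ and, by Lemma \ref{lem:cond}(b), $|U|^2\leq2Y$. Since $a_1^2+a_2^2=\kappa|U|^2$, the Cauchy-Schwarz inequality given $U$ and Corollary \ref{cor:L2} imply that
\begin{align*}
\E_\theta\big\{|\det\bM_1\det\bM_2|;\ |U|^2\geq2Ny^2\big\}
&\leq N^CN!\,\sin^2\theta\ \E_\theta\big\{(1+2Y)e^{\kappa Y/2};\ Y\geq Ny^2\big\}\\
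&\leq N^CN!\,\sin^2\theta\int_{Ny^2}^\infty(1+2x)e^{-(\gamma-\delta)x}\,dx.
\end{align*}
As $\gamma-\delta\geq\gamma/2$, the integral is at most $CNe^{-N(\gamma-\delta)y^2}$. We insert this in \eqref{eq:KR2} and use Lemma \ref{lem:cond}(a), together with $S\leq p$ and $\omega_{N-1}/\omega_N\leq C\sqrt N$. The expectation in the lemma is then at most
\[
N^CK_N^2\,N!\,e^{-N\gamma y^2}\sup_{\rho\leq|r|<1}\exp\Big\{N\Big(\delta y^2-\frac12\log S\Big)\Big\}.
\]
Finally, by \eqref{eq:key} and the bound $S\geq1+r^2$,
\[
\delta y^2-\frac12\log S\leq-\frac12\Big(1-\frac{y^2}{E_\infty^2}\Big)\log S\leq-cr^2.\qedhere
\]
\end{proof}

\subsection{Small overlaps}\label{sec:small}

Set $\rho_N=N^{-2/5}$, so that $N\rho_N^2=N^{1/5}$ while $N\rho_N^3\to0$.

\begin{lem}\label{lem:small}
Fix $T\in(0,E_\infty)$ and a Borel set $B\subset[-T,T]$. Then
\[
\E\,\Prs\big(B\times B,(-\rho_N,\rho_N)\big)\leq(1+o(1))\,\big(\E\,\Crt(B)\big)^2.
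\]
\end{lem}

The proof rests on the following inequality, which does not involve the dimension and assumes no smoothness.

\begin{lem}[Decoupling]\label{lem:hyper}
Let $\zeta_1,\zeta_2$ be standard Gaussian vectors in $\R^d$, jointly Gaussian with $\E\{\zeta_1\zeta_2^T\}=\pm tI$, where $0\leq t<1/2$. If $F_i=F_i(\zeta_i)\geq0$ are square integrable, then
\[
\E\{F_1F_2\}\leq\prod_{i=1,2}\|F_i\|_{L^1}^{1-2t}\,\|F_i\|_{L^2}^{2t}.
\]
\end{lem}

\subsubsection{Proof of Lemma \ref{lem:small}}

All estimates below are uniform in $|r|<\rho_N$ and $w\in[-T\sqrt N,T\sqrt N]^2$. We condition on $U=w$, so that $a_i=\sqrt\kappa\,w_i$, and write $\|\cdot\|$ for the $L^2$ norm under $\P_\theta(\,\cdot\mid U=w)$. The main point is to show that
\begin{equation}\label{eq:factor}
\E_\theta\big\{|\det\bM_1\det\bM_2|\ \big|\ U=w\big\}\leq(1+o(1))\,D_{N-1}(a_1)D_{N-1}(a_2).
\end{equation}
Since $\sqrt\kappa\,T<2$, the estimate \eqref{eq:L1} applies at $a_1$ and $a_2$ for $N-3\leq k\leq N-1$.

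Let $\Phi_i$ be the average of $|\det\bM_i|$ over $\bG_i$ alone. We apply Lemma \ref{lem:hyper} to the normalized entries of $\bG_1$ and $\bG_2$, whose correlation is $r^{p-2}=\pm t$, keeping the other variables fixed. H\"older's inequality in those other variables then gives
\begin{equation}\label{eq:decoupled}
\E_\theta\big\{|\det\bM_1\det\bM_2|\ \big|\ U=w\big\}\leq\prod_{i=1,2}\|\Phi_i\|^{1-2t}\,\|\det\bM_i\|^{2t}.
\end{equation}
We have $|\xi|^2\leq CN$ because $\Sigma\to I$. Hence $\|\det\bM_i\|\leq N^CD_{N-1}(a_i)$, by Corollary \ref{cor:L2} and \eqref{eq:L1}. Moreover $N^{Ct}\to1$, as $t\leq\rho_N$. Thus \eqref{eq:factor} follows from \eqref{eq:decoupled} once we know that
\begin{equation}\label{eq:lastrow}
\|\Phi_i\|\leq(1+o(1))\,D_{N-1}(a_i).
\end{equation}

This is a statement about the last row of a single matrix. Fix $i$, write $a=a_i$, and for real $q,s$ define
\[
\Phi(q,s)=\E\,|qP_{N-2}(a)-sP_{N-3}(a)|.
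\]
By \eqref{eq:border}, $\Phi_i=\Phi(q_i,|z_i|^2)$. The triangle inequality and \eqref{eq:L1} give
\begin{equation}\label{eq:Lip}
\begin{aligned}
|\Phi(q,s)-\Phi(-a,N)|&\leq|q+a|\,D_{N-2}(a)+|s-N|\,D_{N-3}(a)\\
&\leq CD_{N-1}(a)\Big(\frac{|q+a|}{\sqrt N}+\frac{|s-N|}{N}\Big).
\end{aligned}
\end{equation}
We use this bound twice. For independent $q\sim N(-a,2)$ and $s\sim\chi^2_{N-2}$, the mean of $\Phi(q,s)$ is $D_{N-1}(a)$, again by \eqref{eq:border}. Averaging \eqref{eq:Lip} therefore shows that $\Phi(-a,N)=(1+o(1))D_{N-1}(a)$.

Next take $(q,s)=(q_i,|z_i|^2)$. Given $U=w$, the variable $q_i+a_i$ has mean $o(1)|w|=o(\sqrt N)$, by Lemma \ref{lem:cond}(d). Its variance is at most $2$, since Gaussian conditioning does not increase variances. By the same lemma, $|z_i|^2$ is a $\chi^2_{N-2}$ variable times a deterministic factor $1+o(1)$. Thus $\|q_i+a_i\|=o(\sqrt N)$ and $\big\||z_i|^2-N\big\|=o(N)$. Taking norms in \eqref{eq:Lip} proves \eqref{eq:lastrow}, and with it \eqref{eq:factor}.

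It remains to integrate. By \eqref{eq:notation}, $\delta\leq t(S-1)\leq p|r|^3=o(1/N)$. By Lemma \ref{lem:cond}(b) and (d), the density of $U$ at $w$ is therefore at most
\[
(\det\Sigma)^{-1/2}e^{\delta|w|^2/2}\varphi(w_1)\varphi(w_2)=(1+o(1))\,\varphi(w_1)\varphi(w_2).
\]
Also $S^{-(N-2)/2}(1-\eta^2)^{-1/2}=(1+o(1))\sin^{N-2}\theta$, since $Nr^{2p-2}\to0$ and $\eta\to0$. Substituting these estimates and \eqref{eq:factor} in \eqref{eq:KR2}, and comparing with \eqref{eq:KR1}, we bound the expectation in the lemma by
\[
(1+o(1))\,\big(\E\,\Crt(B)\big)^2\cdot\frac{\omega_{N-1}}{\omega_N}\int_0^\pi\sin^{N-2}\theta\,d\theta .
\]
The integral equals $\omega_N/\omega_{N-1}$. \qed

\subsubsection{Proof of Lemma \ref{lem:hyper}}

The case $t=0$ is independence, and replacing $\zeta_2$ by $-\zeta_2$ lets us assume that the correlation is $t>0$. Nelson's hypercontractive inequality \cite{Nel} states that
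\[
\|\E\{F_2\mid\zeta_1\}\|_{L^\beta}\leq\|F_2\|_{L^\alpha}\qquad\text{if }1<\alpha\leq\beta<\infty\text{ and }t^2\leq\frac{\alpha-1}{\beta-1}.
\]
The conjugate exponents $\alpha=1+t$ and $\beta=1+1/t$ satisfy this condition, so $\E\{F_1F_2\}\leq\|F_1\|_{L^{1+t}}\|F_2\|_{L^{1+t}}$. By H\"older's inequality, $\|F_i\|_{L^{1+t}}\leq\|F_i\|_{L^1}^{1-\epsilon}\|F_i\|_{L^2}^{\epsilon}$ with $\epsilon=2t/(1+t)$. Since $\|F_i\|_{L^1}\leq\|F_i\|_{L^2}$, we may increase $\epsilon$ to $2t$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfthm}

Write $Z=\Crt((-\infty,u))$ and $v=\max\{-u,0\}<E_\infty$. Restrict the integral in \eqref{eq:KR1} to the interval of length $N^{-1/2}$ with right endpoint $-v\sqrt N$. By \eqref{eq:L1},
\begin{equation}\label{eq:lower}
\E Z\geq N^{-C}K_N\sqrt{N!}\,e^{-N\gamma v^2/2}.
\end{equation}
Stirling's formula gives $K_N\sqrt{N!}\geq N^{-C}(p-1)^{N/2}$. Moreover, the second inequality in \eqref{eq:key} with $S=p-1$ shows that $\gamma v^2<\gamma E_\infty^2=2(p-2)/p\leq\log(p-1)$. Hence $\E Z\to\infty$.

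Choose $T\in(v,E_\infty)$, let $B=(-\infty,u)\cap[-T,T]$, and define $y\in(v,E_\infty)$ by $2y^2=v^2+T^2$. Every number in $(-\infty,u)$ has absolute value at least $v$. So $(-\infty,u)^2$ is contained in $A_v$, and its part outside $B\times B$ is contained in $A_y$. At most $2Z$ of the pairs counted by $Z^2$ have overlap $\pm1$. Therefore
\[
Z^2\leq2Z+\Prs\big(A_v,\{\rho_N\leq|r|<1\}\big)+\Prs\big(A_y,(-1,1)\big)+\Prs\big(B\times B,(-\rho_N,\rho_N)\big).
\]
We take expectations and divide by $(\E Z)^2$. Lemma \ref{lem:large} and \eqref{eq:lower} bound the two middle terms, and Lemma \ref{lem:small} bounds the last:
\[
1\leq\frac{\E\{Z^2\}}{(\E Z)^2}\leq\frac2{\E Z}+N^Ce^{-cN^{1/5}}+N^Ce^{-N\gamma(y^2-v^2)}+1+o(1).
\]
This proves \eqref{eq:main}, which is equivalent to $\E\{(Z/\E Z-1)^2\}\to0$. \qed

\subsection{Proof of Corollary \ref{cor:main}}\label{sec:pfcor}

We argue as in \cite{SZ}. The ratio of $\Crt((-\infty,u))$ to its mean tends to $1$ in probability, by Theorem \ref{thm:main} if $u>-E_\infty$ and by \cite[Corollary 2]{Sub} if $-E_0<u<-E_\infty$. Taking logarithms settles these cases. The count at $-E_\infty$ lies between the counts at $-E_\infty\pm\epsilon$, so the continuity of $\Theta_p$ settles the remaining one. \qed

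\appendix
\section{Conditional distributions along a great circle}\label{app}

We first verify \eqref{eq:jet}. Write points of $\R^N$ as $(\by,\bv)\in\R^{N-2}\times\R^2$, and group the monomials of $f$ by their degree $j$ in $\by$. Different groups involve different coefficients, so they are independent. The $j$-th group has covariance $\binom pj(\by\cdot\by')^j(\bv\cdot\bv')^{p-j}$. For $\bv=(\cos\theta,\sin\theta)$ this means that
\[
f(\by,\bv)=h(\theta)+\sqrt p\;g(\theta)\cdot\by+\tfrac12\sqrt{p(p-1)}\;\by^T\bG(\theta)\by+O(|\by|^3),
\]
with $h$, $g$ and $\bG$ as in Section \ref{sec:KR}. The formula for the gradient follows. By homogeneity, the spherical Hessian is the tangential part of the Euclidean Hessian minus $pfI$. Its upper-left block is thus $\sqrt{p(p-1)}\,\bG-phI$, and its off-diagonal block is $\sqrt p\,g'$. The corner entry is $h''$, because $\bx(\theta)$ is a unit-speed geodesic.

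\begin{proof}[Proof of Lemma \ref{lem:cond}]
The processes $h$ and $g$ are stationary and reversible, and a shift by $\pi$ multiplies each of them by a sign. We may therefore assume that $i=1$ and $\theta\leq\pi/2$, so that $0\leq r<1$. Put $m=p-1$ and $k(\theta)=\cos^p\theta$. The inequality of arithmetic and geometric means gives $S>mt$.

(a) We have $\eta=-k''(\theta)/p=r^p-mt(1-r^2)$. Hence $1-\eta\geq1-r^p\geq\sin^2\theta$. The polynomial $1+\eta$ equals $1$ at $r=0$, and on $[0,1]$ it is at least $1+r^p-S(1-r^2)\geq r^p$. So it is bounded away from zero there.

(b) Let $U_\pm=(h(0)\pm h(\theta))/\sqrt2$ and $V_\pm=(h'(0)\mp h'(\theta))/\sqrt2$. Reflection about $\theta/2$ fixes $(U_+,V_+)$ and changes the sign of $(U_-,V_-)$, so these two pairs are independent. Before conditioning,
\[
\mathrm{Var}\,U_\pm=1\pm r^p,\qquad\mathrm{Var}\,V_\pm=p(1\mp\eta),\qquad\mathrm{Cov}(U_\pm,V_\pm)=\mp k'(\theta)=\pm pr^{p-1}\sin\theta.
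\]
The eigenvalues of $\Sigma$ are thus
\[
\lambda_\pm=\mathrm{Var}(U_\pm\mid V_\pm)=1\pm r^p-\frac{pr^{2p-2}(1-r^2)}{1\mp\eta}=\frac{(1-r^2)(S\pm mt)}{1\mp\eta}.
\]
The two expressions show that $0<\lambda_-\leq1$. Using
\[
1-\eta=(1-r^2)(S+mt)-r^2t(1-t)\qquad\text{and}\qquad(1-r^2)(S-1)=r^2(1-t^2),
\]
we obtain $1/\lambda_+=1-\delta$. In particular $\lambda_+\geq1\geq\lambda_-$.

(c) Let $\psi$ be $h'$ or a coordinate of $g$. Under $\P_\theta$ it vanishes at $0$ and at $\theta$, so
\[
\psi'(0)=\psi'(0)-\frac{\psi(\theta)-\psi(0)}{\theta}.
\]
By Taylor's formula and stationarity, the unconditional variance of the right-hand side is at most $\frac14\theta^2\,\mathrm{Var}\,\psi''(0)\leq C\sin^2\theta$. Conditioning can only decrease it.

(d) The quantities in question are continuous in $\theta\in(0,\pi)$, so it suffices to evaluate them at $\theta=\pi/2$. There $k=k'=k''=0$, since $p\geq3$. It follows that $\eta=0$ and that, before conditioning, $U$ is a standard Gaussian vector independent of $(h'(0),h'(\theta),h''(0)+ph(0))$. This gives $\Sigma=I$ and $\mathrm{Cov}(q_1+a_1,U)=0$. Likewise the derivative of $\cos^{p-1}\theta$ vanishes at $\pi/2$. Hence $z_1$ is independent of $(g(0),g(\theta))$, and it remains standard Gaussian after conditioning.
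\end{proof}

\end{document}
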